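\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\I{\mathcal{I}}

\title{A Simple Algorithm for Bichromatic Sorting\\ with Optimal Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bichromatic sorting, posed by Charikar, Fagin, Guruswami, Kleinberg, Raghavan and Sahai [STOC 2000], asks to sort $N$ red and blue keys when comparisons within a color cost more than comparisons across colors. An algorithm is measured against the cheapest proof of the sorted order. Goswami and Jacob [ITCS 2024] achieved a competitive ratio of $O(\log^3 N)$ with high probability.

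We give a short, self-contained proof of their theorem that also improves the ratio to the optimal $O(\log N)$. Our algorithm, ScanSort, inserts the red keys in random order. The only probabilistic fact in its analysis is the classical bound on the depth of Quicksort.
\end{abstract}

\section{Introduction and main results}

Charikar et al.~\cite{charikar} proposed a model of computation in which each query has a price, and in which the \emph{competitive ratio} of an algorithm is the worst-case ratio between what it pays and the price of the cheapest proof of the answer. For sorting, the queries are comparisons. A proof must compare every two keys that are adjacent in the sorted order, and these comparisons suffice. They form a path through all keys, called the \emph{Hamiltonian} of the instance.

As a first test of the model, Charikar et al.\ suggested what is now called \emph{bichromatic sorting}. Every key is red or blue. A red-blue comparison costs $1$, a red-red comparison costs $\alpha\ge1$, and a blue-blue comparison costs $\beta\ge 1$. The difficulty is that the algorithm is not told how many expensive comparisons it can afford: the Hamiltonian may contain none, or it may contain almost nothing else.

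Goswami and Jacob~\cite{GJ} showed that a ratio of $O(\log^3N)$ is achievable on $N$ keys with probability $1-1/N$. Their algorithm, InversionSort, grows a chain of pivots of alternating colors. The subproblems between these pivots overlap, and much of their analysis goes into showing that enough subproblems make progress despite interference from their neighbors.

We ask: \emph{can bichromatic sorting be analyzed as easily as Quicksort, and with the same competitive ratio?}

\subsection{Related Work}

The closest work is~\cite{GJ}, and we know of no later improvement or simplification of its theorem. Gupta and Kumar~\cite{GK} treat costs that are monotone in the weights of the two keys. Jiang, Wang, Zhang and Zhang~\cite{JWZZ} obtain a ratio of $\widetilde O(N^{1-1/(2W)})$ for $W$ distinct costs. For generalized sorting~\cite{HKK}, where all costs are $1$ or $\infty$, Daliri and Mackey~\cite{DM} recently reached $O(N\log N)$ expected comparisons, refining an algorithm of Khanna, Putterman and Song. That problem promises that the whole Hamiltonian is cheap, which in our setting means that the colors alternate.

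\smallskip\noindent\textit{Nuts-and-Bolts:} The alternating case is a version of the nuts-and-bolts problem~\cite{alon,KMS} without equality tests. Goswami and Jacob~\cite{GJ2} give a randomized algorithm for it with $O(N\log N)$ red-blue comparisons. Mande, Sanyal and Zamaraev~\cite{MSZ} give a simpler one with $O(N\log^2N)$ comparisons, which runs Quicksort on each color separately. The alternating case was also set as the contest problem \emph{Interactive Sort}~\cite{NEERC}. Its standard solution, which we cite from memory, processes the keys of one color one at a time and keeps the other color in ordered buckets. A binary search on one key per bucket leaves two buckets that the new key might split. We use the same search.

\subsection{Our Results}

An instance $\I$ has $n$ red and $m$ blue keys, all distinct, with $N=n+m\ge2$. The colors and the costs $\alpha,\beta\ge1$ are known to the algorithm. We write $H_\I$ for the cost of the Hamiltonian,\footnote{Infinite $\alpha$ or $\beta$ is allowed as long as $H_\I$ is finite; read $0\cdot\infty$ as $0$.} and take logarithms to base $2$.

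\begin{restatable}[Logarithmic Competitiveness of ScanSort]{theorem}{thmmain}\label{thm:main}
The randomized algorithm ScanSort always outputs the sorted order. On every instance $\I$ of bichromatic sorting, its cost is at most $70\,H_\I\log N$ with probability at least $1-1/N$.
\end{restatable}

Theorem~1 of~\cite{GJ} asserts that there is an algorithm with cost $O(H_\I\log^3N)$ and the same success probability, so it follows. Goswami and Jacob expected that $O(\log N)$ is attainable by InversionSort. We attain it with a different algorithm and make no claim about InversionSort itself. The ratio is optimal up to the constant, by the usual counting argument.\footnote{Take $n=m$ and the $(n!)^2$ alternating orders that start with red; each has $H_\I=N-1$. Suppose a correct algorithm pays at most $C$ with probability at least $1/2$ on each. For some fixing of its random choices, it then identifies half of these orders within $C$ comparisons. Hence $2^C\ge(n!)^2/2$ and $C=\Omega(N\log N)$.} Like InversionSort, ScanSort runs in $O(N^2)$ time.

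We borrow the notion of a stripe, our terminology, and the balancing of cheap against expensive comparisons from~\cite{GJ}. Here the balancing takes the form of the rent-or-buy rule~\cite{KMRS}. Sorting the reds, distributing the blues among them, and then sorting the blue stripes is the known plan for $\alpha<1<\beta$; see~\cite[Appendix~A]{GJ}. What we add is a way to afford this plan when red-red comparisons are expensive. The first key to arrive from each red stripe can be located for a constant times the cost of pivoting with it, and every other red key has its own red-red edge of the Hamiltonian to pay for it.

\smallskip\noindent\textbf{Future Directions:} The question in~\cite{GJ} of a deterministic algorithm is not settled here. ScanSort uses randomness only to order the red keys, and any order satisfying the inequality of Lemma~\ref{lem:pivot} would do.

\smallskip\noindent\textbf{Roadmap:} Section~\ref{sec:def} defines ScanSort and shows that it is correct. Section~\ref{sec:structure} outlines the cost analysis, and Section~\ref{sec:analysis} carries it out. Appendix~\ref{app:var}, which the proof does not use, covers costs below $1$.

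\section{ScanSort: Definition}\label{sec:def}

We add two artificial \emph{blue} keys, $-\infty$ and $+\infty$, with which comparisons are free. They are not counted in $m$, $N$ or $H_\I$. Put $\ell=\lceil\log(N+1)\rceil\le2\log N$, so that a binary search among at most $N$ sorted keys takes at most $\ell$ comparisons.

ScanSort inserts the red keys one by one into the following structure.

\begin{definition}[Backbone, Buckets, and Representatives]
The \emph{backbone} is the sorted list of the $k$ red keys inserted so far. For $0\le i\le k$, the \emph{bucket} $X_i$ is the set of blue keys, artificial ones included, that have exactly $i$ backbone keys below them. Each nonempty bucket has an arbitrary member as its \emph{representative}. If a new red key $r$ has exactly $i$ backbone keys below it, then $i$ is its \emph{position} and $X_i$, which may be empty, is its \emph{home bucket}.
\end{definition}

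\subsection{Home buckets and how to find them}

For $i<j$, every key of $X_i$ is smaller than every key of $X_j$, so the order of the representatives is known. A binary search with red-blue comparisons therefore finds the largest representative below $r$ and the smallest one above $r$, where they exist. We call their buckets the \emph{candidates} of $r$. We say that $r$ \emph{splits} a bucket if the bucket contains keys $x,y$ with $x<r<y$.

\begin{lemma}\label{lem:split}
If $r$ splits $X_i$, then $i$ is the position of $r$, and $X_i$ is a candidate of $r$.
\end{lemma}
\begin{proof}
Let $x<r<y$ with $x,y\in X_i$. Both $x$ and $y$ have exactly $i$ backbone keys below them, hence so does $r$. The representatives of earlier buckets are below $x$, and those of later buckets are above $y$. Thus the representative of $X_i$ is either the largest one below $r$ or the smallest one above $r$.
\end{proof}

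\subsection{Description of ScanSort}

Algorithm~\ref{alg} reads the candidates side by side, looking for a split. It gives up after at most $\alpha\ell$ rounds and then pays for a binary search in the backbone.

\begin{algorithm}[ht]
\caption{Algorithm ScanSort}\label{alg}
\begin{algorithmic}
\STATE Start with an empty backbone and a single bucket holding all blue keys.
\FOR{each red key $r$, in uniformly random order}
\STATE \textbf{1. Narrow.} Find the at most two candidates of $r$ by binary search on the representatives.
\STATE \textbf{2. Scan.} In each of at most $\lfloor\alpha\ell\rfloor$ rounds, compare $r$ with one more key from each candidate that has keys left. Stop if none has. As soon as one candidate has shown keys on both sides of $r$, stop with \emph{success} and let $i$ be its index.
\STATE \textbf{3. Search.} If the scan did not succeed, find the position $i$ of $r$ by binary search in the backbone, using red-red comparisons.
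\STATE \textbf{4. Pivot.} Insert $r$ into the backbone at position $i$. Compare $r$ with all of $X_i$, and replace $X_i$ by its parts below and above $r$.
\ENDFOR
\STATE Discard the artificial keys, and sort each bucket by binary insertion.
\STATE Output the buckets interleaved with the backbone.
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:split}, a successful scan returns the position of $r$. So Step~4 always receives the true position and updates the backbone and the buckets correctly. The output is therefore sorted, whatever the insertion order. With plain arrays, each insertion takes $O(N)$ time.

\section{ScanSort Analysis: Proof Structure}\label{sec:structure}

Let $g(r)$ be the size of the home bucket of $r$ just before $r$ is inserted. This bounds the cost of pivoting with $r$. The issue is how to pay for Steps~2 and~3.

Consider a maximal run of red keys in the sorted order. The first of them to be inserted splits its home bucket. Because the candidates are read side by side, locating this key costs $O(g(r))$ in Steps~2 and~3, however large the other candidate is. Each remaining key of the run costs $O(\alpha\ell)$ in these steps, which we charge to a red-red edge inside the run. This part of the argument is deterministic (Lemma~\ref{lem:insert}). It leaves only $\sum_r g(r)$, which is $O(N\ell)$ for the same reason as in Quicksort (Lemma~\ref{lem:pivot}).

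\section{ScanSort: Detailed Analysis}\label{sec:analysis}

\begin{definition}[Stripes and Leaders]
A \emph{stripe} is a maximal run of input keys of one color in the sorted order. The \emph{leader} of a red stripe is the key of the stripe that is inserted first.
\end{definition}

Let $h_R$ and $h_B$ be the numbers of red-red and blue-blue edges of the Hamiltonian. All of its $N-1$ edges cost at least $1$, so
\begin{equation}\label{eq:H}
N\le 2H_\I\qquad\text{and}\qquad \alpha h_R+\beta h_B\le H_\I .
\end{equation}
A stripe of $s$ keys contains $s-1$ edges of the Hamiltonian. In particular, \emph{exactly $h_R$ red keys are not leaders}.

\subsection{Insertion Cost Analysis}

\begin{lemma}[Cost of one insertion]\label{lem:insert}
Inserting $r$ costs at most $\ell+4g(r)$ if $r$ is a leader, and at most $\ell+g(r)+3\alpha\ell$ otherwise.
\end{lemma}
\begin{proof}
For every $r$, Steps~1 and~4 cost at most $\ell+g(r)$, and Steps~2 and~3 cost at most $2\alpha\ell+\alpha\ell=3\alpha\ell$. This proves the lemma unless $r$ is a leader with $g(r)<\alpha\ell$.

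In that case, let $x<r<y$ be the blue keys closest to $r$ on either side. They exist because of the artificial keys. The red keys between $x$ and $y$ are exactly the stripe of $r$, and none of them is on the backbone yet. Hence $x$ and $y$ lie in the same bucket, and $r$ splits it. By Lemma~\ref{lem:split}, this bucket is the home bucket of $r$ and is a candidate. Reading all of it takes $g(r)\le\lfloor\alpha\ell\rfloor$ rounds, so the scan succeeds by round $g(r)$. Thus Step~2 costs at most $2g(r)$, and Step~3 is skipped.
\end{proof}

\subsection{Pivoting Cost Analysis}

The next lemma is the classical depth bound for Quicksort and random search trees. We include its proof by counting records; compare Devroye~\cite{devroye}.

\begin{lemma}[Pivoting cost]\label{lem:pivot}
With probability at least $1-1/N$, we have $\sum_r g(r)\le 2n+4m\ell$.
\end{lemma}
\begin{proof}
For a blue key $b$, let $Z_b$ count the red keys whose home bucket contains $b$ when they are inserted. Then $\sum_r g(r)=\sum_b Z_b$, and the two artificial keys contribute at most $2n$.

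Fix a blue input key $b$, and let $r_1<\dots<r_p$ be the red keys above it. The key $r_j$ is counted in $Z_b$ exactly when it is inserted before all of $r_1,\dots,r_{j-1}$. These $p$ events are independent, and the $j$th has probability $1/j$. Indeed, a uniformly random order of $r_1,\dots,r_p$ can be built by placing $r_j$, for $j=1,\dots,p$, independently and uniformly into one of the $j$ slots in the order of $r_1,\dots,r_{j-1}$, and the $j$th event says that $r_j$ takes the first slot.

The same holds for the $q=n-p$ red keys below $b$, listed in decreasing order. The two sides are independent, since a uniformly random order induces independent orders on disjoint sets. Therefore
\[
\mathbb E\bigl[2^{Z_b}\bigr]=\prod_{j=1}^{p}\Bigl(1+\frac1j\Bigr)\prod_{j=1}^{q}\Bigl(1+\frac1j\Bigr)=(p+1)(q+1)\le N^2 .
\]
Markov's inequality gives $\Pr[Z_b>4\ell]\le N^2/2^{4\ell}\le N^{-2}$. A union bound over the $m\le N$ blue input keys finishes the proof.
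\end{proof}

\subsection{Putting everything together: Proof of Theorem~\ref{thm:main}}

\thmmain*
\begin{proof}
Correctness was shown in Section~\ref{sec:def}. By Lemma~\ref{lem:insert}, and since exactly $h_R$ red keys are not leaders, the insertions cost at most $n\ell+4\sum_r g(r)+3\alpha\ell h_R$ in total.

Once all red keys are inserted and the artificial keys are discarded, the nonempty buckets are the blue stripes. Binary insertion sorts $s$ keys with at most $(s-1)\ell$ comparisons, so sorting the buckets costs at most $\beta\ell h_B$.

By Lemma~\ref{lem:pivot} and~\eqref{eq:H}, with probability at least $1-1/N$ the whole cost is at most
\[
n\ell+8n+16m\ell+3\alpha\ell h_R+\beta\ell h_B
\;\le\;\ell\bigl(16N+3(\alpha h_R+\beta h_B)\bigr)
\;\le\;35\,\ell H_\I\;\le\;70\,H_\I\log N.\qedhere
\]
\end{proof}

\appendix
\section{Variations of bichromatic costs}\label{app:var}

When some monochromatic comparison costs less than $1$, a ratio of $O(\log N)$ is easy and known~\cite[Appendix~A]{GJ}. We give the argument so that all $\alpha,\beta\ge0$ are covered. By symmetry, let $\alpha\le\beta$ and $\alpha<1$. Every edge of the Hamiltonian costs at least $\alpha$, and every blue key lies on an edge of cost at least $\min(1,\beta)$. Hence $\alpha n\le2H_\I$ and $\min(1,\beta)\,m\le2H_\I$. First sort the red keys, at cost at most $\alpha n\ell\le2\ell H_\I$.

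If $\beta\ge1$, place each blue key among the reds by binary search, and then sort the blue stripes. This costs at most $m\ell+\beta\ell h_B\le3\ell H_\I$.

If $\beta<1$, sort the blue keys, at cost at most $\beta m\ell\le2\ell H_\I$, and merge the two lists as follows. While both are nonempty, compare their first keys, locate the larger one in the other list by binary search, and output and remove the keys below it. Each such step costs at most $\ell+1$ and outputs a whole stripe, which is followed by a red-blue edge of the Hamiltonian. Merging therefore costs at most $(\ell+1)H_\I$.

\end{document}
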